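\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Characteristic maps in large genus]
{Characteristic maps of braided surfaces in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Funar and Pagotto that a branched
covering of a closed orientable surface of large genus lifts to an embedding in
the product of that surface with $\R^2$. By the pigeonhole principle, the
covering is trivial over all but a bounded number of handles. Since a union of
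two matchings is a bipartite graph, the monodromy of the remaining part lifts to
the braid group up to commutators of pure braids. The trivial handles absorb
these commutators. The argument also yields an explicit bound on the genus.

\vspace{0.2cm}
\noindent MSC Class: 57M12, 20F36, 57K45.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about separating the sheets of a branched covering of surfaces by
means of two extra real coordinates. We work in the PL category, and $\Sigma$
denotes a closed connected oriented surface of genus $g$.

\begin{definition}
Let $p:\Sigma\times\R^2\to\Sigma$ be the projection. A locally flat embedding
$\iota:S\to\Sigma\times\R^2$ of a closed surface is a {\em braided surface} if
$p\circ\iota$ is a branched covering, which is then called its
{\em characteristic map}. A branched covering obtained in this way is a
{\em 2-prem}.
\end{definition}

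The theory of braided surfaces goes back to Viro and Rudolph (\cite{Rudolph}) and
is developed in Kamada's book \cite{Kamada}. The problem of deciding which
unramified coverings are 2-prems was studied by Hansen (\cite{Hansen}) and
Petersen (\cite{Petersen}); see Melikhov's article \cite{Melikhov} for generic
maps. Our purpose is to give an elementary proof of the following result of Funar
and Pagotto (\cite[Thm.~1.1]{FP}):

\begin{theorem}\label{main}
For all $n\geq 1$ and $m\geq 0$ there is a number $h_{n,m}$ such that, if
$g\geq h_{n,m}$, then every branched covering $F:S\to\Sigma$ of degree $n$ with
$m$ branch points is a 2-prem.
\end{theorem}

The proof in \cite{FP}, which credits the discussion \cite{AMS} for several
arguments, rests on the stable classification of surface group epimorphisms by
Schur invariants. That classification is due to Livingston (\cite{Liv}),
Zimmermann (\cite{Zim}), Dunfield and Thurston (\cite{DT}), and Catanese, L\"onne
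and Perroni (\cite{CLP}). We need no classification, no bordism and no group
homology. The proof consists of Lemmas \ref{handles} and \ref{signs}, and the
only nontrivial fact about braids behind them is that linking numbers give the
abelianization of the pure braid group.

Lemma \ref{handles} is a version of the pigeonhole argument of Dunfield and
Thurston (\cite[Prop.~6.16]{DT}), arranged so that a whole handle is found in one
step. Lemma \ref{signs} is the step that replaces the classification. Its
unramified case appears in \cite[Section 6]{FP}, where it is deduced from Theorem
\ref{main}. We prove it directly and reverse the implication. It is related to
the vanishing of the double point obstruction in \cite{Melikhov}. Lifting
permutations to braids by choosing signs is the point of view of the permutation
charts of Carter and Kamada (\cite{CK}).

In the preprint \cite{Kolay}, Kolay states the conclusion of Theorem \ref{main}
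for every genus, as a consequence of a lifting theorem for branched coverings of
the sphere. That statement is stronger than ours and would supersede the bound
below. We have not verified its proof and make no use of it. Our argument does
not pass through the sphere, and it says nothing in small genus.

The constant obtained in \cite{FP} is not explicit. In the last section, which is
not needed for Theorem \ref{main}, we keep track of ours:

\begin{theorem}\label{bound}
Theorem \ref{main} holds with
\[ h_{n,m}=\tfrac14\, n^2\left(n^2+\min\{m,\,2(n!)^2\}\right). \]
In particular, one can choose a bound which depends only on the degree.
\end{theorem}

\section{Braided surfaces and braid monodromy}
Let $\sigma_1,\ldots,\sigma_{n-1}$ be the Artin generators of the braid group
$B_n$, let $s_i=(i,i+1)$ be their images in $S_n$, and let $P_n$ be the kernel of
$B_n\to S_n$. The {\em linking number} of two strands of a pure braid is half the
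sum of the signs of the crossings between them. These numbers define an
isomorphism
\begin{equation}\label{abel}
P_n/[P_n,P_n]\cong \Z^{n(n-1)/2},
\end{equation}
because they send the standard generators of $P_n$ to a basis (see
\cite[Section 1.3]{KT}).

Let $B=\{y_1,\ldots,y_m\}$ be the branch locus of $F:S\to\Sigma$, and let
$f:\pi_1(\Sigma\setminus B)\to S_n$ be the monodromy. The group
$\pi_1(\Sigma\setminus B)$ has generators $\gamma_1,\ldots,\gamma_m$,
$a_1,b_1,\ldots,a_g,b_g$, where $\gamma_j$ encircles $y_j$, and the single
relation
\begin{equation}\label{relation}
\gamma_1\cdots\gamma_m\,[a_1,b_1]\cdots[a_g,b_g]=1,
\qquad\text{where } [a,b]=aba^{-1}b^{-1}.
\end{equation}

\begin{definition}
A braid is {\em admissible} if it is conjugate to
$\sigma_{i_1}^{\pm1}\cdots\sigma_{i_l}^{\pm1}$ for some $i_1<\cdots<i_l$,
$l\geq0$, and some choice of signs.
\end{definition}

The following is a special case of the known lifting criterion (see
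\cite{Hansen,Kamada,FP,Kolay}). We include the proof for completeness.

\begin{proposition}\label{criterion}
If $f$ lifts to a homomorphism $\varphi:\pi_1(\Sigma\setminus B)\to B_n$ with all
$\varphi(\gamma_j)$ admissible, then $F$ is a 2-prem.
\end{proposition}
\begin{proof}
Let $D_j$ be small disjoint disks about the points $y_j$, and let $X$ be the
complement of their interiors. As $X$ has dimension two, $\varphi$ is induced by
a map $\Phi$ from $X$ to the space of $n$-point subsets of $\R^2$. After a
homotopy, $\Phi$ traces over $\partial D_j$ the usual closed braid of a word
$\sigma_{i_1}^{\pm1}\cdots\sigma_{i_l}^{\pm1}$ with increasing indices. Its
components lie in solid tori $\partial D_j\times E$, for pairwise disjoint
squares $E\subset\R^2$. Each component is the closure of a $d$-strand braid
$\sigma_1^{\pm1}\cdots\sigma_{d-1}^{\pm1}$, so it is unknotted in the sphere
$\partial(D_j\times E)$.

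The set $\{(x,z): z\in\Phi(x)\}$ is a covering of $X$ with monodromy $f$, so we
can identify it with $F^{-1}(X)$. This gives a map $\psi:F^{-1}(X)\to\R^2$ which
is injective on each fiber of $F$. By compactness, a close PL approximation of
$\psi$ rel boundary has the same property. Then $(F,\psi)$ is an embedding, and
it is locally flat, being locally a graph.

On each component of $F^{-1}(D_j)$, the map $F$ is the cone on its restriction to
the boundary. Extend $(F,\psi)$ conically, placing the vertex at $(y_j,z)$, where
$z$ is the center of the corresponding square. The added disks are disjoint, and
they are locally flat because they are cones on unknots.
\end{proof}

\section{Handles, signs and the proof of Theorem \ref{main}}
\subsection{Finding trivial handles}
Let $T_g$ be the compact oriented surface of genus $g$ with one boundary
component, with a base point $*$ on the boundary. A free basis
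$a_1,b_1,\ldots,a_g,b_g$ of $\pi_1(T_g)$ is {\em standard} if
$[a_1,b_1]\cdots[a_g,b_g]$ is the boundary loop. Since $\Sigma\setminus B$ is the
union of $T_g$ and a punctured disk, any standard basis can be used in
\eqref{relation}.

\begin{lemma}\label{handles}
If $H\subseteq\pi_1(T_g)$ is a subgroup of index at most $d$, then there is a
standard basis with $a_i,b_i\in H$ for all $i\geq d$.
\end{lemma}
\begin{proof}
We use induction on $g$, there being nothing to prove for $g<d$. View $T_g$ as
two disks joined by $2g+1$ parallel half-twisted bands, that is, as the usual
Seifert surface of the $(2,2g+1)$ torus knot. Put $*$ on the first disk, and let
$e_0,\ldots,e_{2g}$ be paths from $*$ to the center of the second disk, one
through each band. Since $2g+1>2d$, three of the loops $e_ie_0^{-1}$ lie in the
same right coset of $H$. Thus $e_ie_j^{-1}\in H$ for any two of these three
indices. The two disks and these three bands therefore form a copy of $T_1$ with
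$\pi_1(T_1)\subseteq H$.

Push this copy off $\partial T_g$, except along an arc ending at $*$. This
exhibits $T_g$ as a boundary connected sum $T_{g-1}\natural T_1$. Take $a_g,b_g$
to be a standard basis for $T_1$, and apply the induction hypothesis to
$H\cap\pi_1(T_{g-1})$.
\end{proof}

\subsection{Lifting permutations modulo pure commutators}
\begin{lemma}\label{signs}
Let $\tau_1,\ldots,\tau_m,\alpha_1,\beta_1,\ldots,\alpha_r,\beta_r\in S_n$
satisfy $\prod_j\tau_j\prod_i[\alpha_i,\beta_i]=1$. Then they have lifts to $B_n$
such that every $\tilde\tau_j$ is admissible and
\[ \delta=\prod_{j=1}^m\tilde\tau_j\,\prod_{i=1}^r[\tilde\alpha_i,\tilde\beta_i]
\in[P_n,P_n]. \]
\end{lemma}
\begin{proof}
If $w$ is a word in $s_1,\ldots,s_{n-1}$, let $\bar w$ be the reversed word,
which represents the inverse permutation. Words with strictly increasing indices
realize every cycle type. So we can represent $\tau_j$ by a word
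$u_jc_j\bar u_j$, where $c_j$ has strictly increasing indices. Represent
$\alpha_i$ and $\beta_i$ by words $v_i$ and $w_i$, and form, without any
cancellation, the word
\[ W=\prod_{j=1}^m u_jc_j\bar u_j\,\prod_{i=1}^r v_iw_i\bar v_i\bar w_i. \]
Draw $W$ as a braid diagram whose crossings have no signs yet. Since $W$
represents the identity of $S_n$, any two strands cross an even number of times.

Define a graph whose vertices are the crossings, with edges of two colors:
\begin{enumerate}
\item for every two strands, split the crossings between them into pairs in any
way, and join each pair by a {\em red} edge;
\item join each letter of $u_j$, $v_i$, $w_i$ to its mirror copy in $\bar u_j$,
$\bar v_i$, $\bar w_i$ by a {\em blue} edge.
\end{enumerate}
Each vertex meets one red edge and at most one blue edge. The colors therefore
alternate along any cycle, so every cycle has even length. Hence we can give the
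vertices signs so that each edge joins opposite signs. Replace every letter $s_k$
of $W$ by $\sigma_k^{\pm1}$ according to its sign.

Because of the blue edges, $\bar u_j,\bar v_i,\bar w_i$ become the inverses of
the braids obtained from $u_j,v_i,w_i$. So $W$ becomes a pure braid $\delta$ of
the required form, with each $\tilde\tau_j$ admissible. Because of the red edges,
all linking numbers of $\delta$ vanish. Thus $\delta\in[P_n,P_n]$ by
\eqref{abel}.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}\label{endproof}
Set $r=n!$. Only finitely many tuples in $S_n^{m+2r}$ satisfy the hypothesis of
Lemma \ref{signs}. For each of them, fix lifts as in that lemma and write
$\delta^{-1}$ as a product of commutators of pure braids. Let $k$ be the largest
number of commutators used, and set $h_{n,m}=r+k$.

Let $g\geq h_{n,m}$. By Lemma \ref{handles}, applied to the kernel of the
monodromy on $\pi_1(T_g)$, we can assume that $f(a_i)=f(b_i)=1$ for $i>r$. The
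images of the other generators then form one of our tuples, and we define
$\varphi$ on these generators to be the chosen lifts. There remain $g-r\geq k$
pairs $a_i,b_i$, which we send to pure braids satisfying
\[ \prod_{i=r+1}^g[\varphi(a_i),\varphi(b_i)]=\delta^{-1}. \]
Relation \eqref{relation} is respected, so $\varphi$ is a homomorphism. It lifts
$f$, and each $\varphi(\gamma_j)$ is admissible. By Proposition \ref{criterion},
$F$ is a 2-prem. \qed

\section{Explicit bounds and proof of Theorem \ref{bound}}
\subsection{Counting commutators}
\begin{lemma}\label{count}
A pure braid with vanishing linking numbers, given by a word of length $L$ in the
$\sigma_i^{\pm1}$, is a product of at most $L/4$ commutators of pure braids.
\end{lemma}
\begin{proof}
Number the strands. A pure braid is trivial if the strand with the larger number
passes over at every crossing, and also if it passes under at every crossing. One
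of these two diagrams is reached by changing at most $L/2$ crossings. A crossing
change multiplies the braid on the left by a conjugate of $\sigma_1^{\pm2}$. So
our braid is a product of at most $L/2$ such conjugates, each of which has just
one nonzero linking number, equal to $\pm1$.

If $u\sigma_1^2u^{-1}$ and $v\sigma_1^2v^{-1}$ link the same two strands, then
they are conjugate in $P_n$. Indeed, the permutation of $v^{-1}u$ preserves
$\{1,2\}$, so it is also the permutation of some
$w\in\langle\sigma_1,\sigma_3,\ldots,\sigma_{n-1}\rangle$. As $w$ commutes with
$\sigma_1$, the pure braid $vwu^{-1}$ conjugates the first element to the second.

Since the linking numbers add up to zero, the first factor $x$ is followed
somewhere by a factor $zx^{-1}z^{-1}$ with $z\in P_n$. The identity
\[ x\,Y\,(zx^{-1}z^{-1})\,Z=[x,Yz]\,YZ \]
trades these two factors for one commutator, and we conclude by induction.
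\end{proof}

\subsection{End of proof of Theorem \ref{bound}}
Put $N=n(n-1)/2$. We first show that $r=N$ suffices in Section \ref{endproof}.
Apply Lemma \ref{handles} with $d=n$ to the stabilizer of the last sheet. After
the first $n-1$ handles are set aside, the others fix that sheet. Apply the lemma
to these remaining handles, with $d=n-1$ and the stabilizer of the next sheet,
and continue down to $d=2$. In all, $(n-1)+\cdots+1=N$ handles are set aside, and
the rest have trivial monodromy.

Every permutation is represented by a word of length at most $N$. So the word $W$
in the proof of Lemma \ref{signs} can be taken of length at most
$m(2N+n-1)+4N^2$. By Lemma \ref{count}, the lift $\varphi$ exists as soon as
$g\geq N+N^2+m(n^2-1)/4$, and hence whenever $g\geq n^2(n^2+m)/4$.

It remains to reduce to the case $m<2q^2$, where $q=n!$. If $m\geq2q^2$, then
$2q$ of the permutations $f(\gamma_j)$ are equal, say to $\tau$. The substitution
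\[ (\gamma_j,\gamma_{j+1})\mapsto
(\gamma_{j+1},\,\gamma_{j+1}^{-1}\gamma_j\gamma_{j+1}) \]
preserves \eqref{relation} and only permutes the conjugacy classes of the
$\gamma_j$. Using it, we can assume that $f(\gamma_1)=\cdots=f(\gamma_{2q})=\tau$.
Represent $\tau$ by $uc\bar u$, where $c$ has strictly increasing indices. Let
$\tilde u$ be any lift of $u$, and let $c_+$ and $c_-$ be the lifts of $c$ with
all signs positive and all signs negative. On a block of $d$ strands,
$(\sigma_1\cdots\sigma_{d-1})^d$ is the full twist and
$(\sigma_1^{-1}\cdots\sigma_{d-1}^{-1})^d$ is its inverse. Different blocks
commute and $d$ divides $q$, so $c_+^qc_-^q=1$.

Send $\gamma_1,\ldots,\gamma_q$ to $\tilde uc_+\tilde u^{-1}$, and
$\gamma_{q+1},\ldots,\gamma_{2q}$ to $\tilde uc_-\tilde u^{-1}$. These braids are
admissible and their product is trivial. We are left with the same lifting
problem for $m-2q$ peripheral generators, and we repeat until fewer than $2q^2$
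remain. \qed

\begin{thebibliography}{99}

\bibitem{AMS}
I. Agol, G. Meigniez and W. Sawin, discussion at
\url{https://mathoverflow.net/questions/271403}.

\bibitem{CK}
J.S. Carter and S. Kamada, {\em Braids and branched coverings of dimension
three}, arXiv:1206.4744.

\bibitem{CLP}
F. Catanese, M. L\"onne and F. Perroni, {\em Genus stabilization for the
components of moduli spaces of curves with symmetries}, Algebraic Geometry 3
(2016), 23--49.

\bibitem{DT}
N.M. Dunfield and W.P. Thurston, {\em Finite covers of random 3-manifolds},
Invent. Math. 166 (2006), 457--521.

\bibitem{FP}
L. Funar and P.G. Pagotto, {\em Braided surfaces and their characteristic maps},
New York J. Math. 29 (2023), 580--612, arXiv:2004.09174.

\bibitem{Hansen}
V.L. Hansen, {\em Embedding finite covering spaces into trivial bundles}, Math.
Ann. 236 (1978), 239--243.

\bibitem{Kamada}
S. Kamada, Braid and knot theory in dimension four, Math. Surveys and Monographs
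95, AMS, 2002.

\bibitem{KT}
C. Kassel and V. Turaev, Braid groups, Graduate Texts in Math. 247, Springer,
2008.

\bibitem{Kolay}
S. Kolay, {\em Lifting branched covers to braided embeddings}, arXiv:2104.03885.

\bibitem{Liv}
C. Livingston, {\em Stabilizing surface symmetries}, Michigan Math. J. 32 (1985),
249--255.

\bibitem{Melikhov}
S.A. Melikhov, {\em Transverse fundamental group and projected embeddings}, Proc.
Steklov Inst. Math. (2015), arXiv:1505.00505.

\bibitem{Petersen}
P. Petersen, {\em Fatness of covers}, J. Reine Angew. Math. 403 (1990), 154--165.

\bibitem{Rudolph}
L. Rudolph, {\em Braided surfaces and Seifert ribbons for closed braids},
Comment. Math. Helv. 58 (1983), 1--37.

\bibitem{Zim}
B. Zimmermann, {\em Surfaces and the second homology of a group}, Monatsh. Math.
104 (1987), 247--253.

\end{thebibliography}

\end{document}
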